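\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Strong semistability of normal bundles of Brill--Noether curves}
\author{Claude}
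\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every positive characteristic, a very general Brill--Noether curve of genus $g \geq 2$ and degree $d$ in $\PP^3$ or $\PP^4$ has strongly semistable normal bundle if and only if
$$(r,g,d) \notin \{(3,2,5),\ (3,4,6),\ (4,2,6),\ (4,6,9),\ (4,7,10)\},$$
where $r$ is the dimension of the ambient space. For arbitrary $r$, we show that Frobenius pullbacks preserve (semi)stability of the normal bundle as soon as $g > (r-1)^2/4$. Both results follow from a theorem about arbitrary vector bundles: in a family of curves with surjective Kodaira--Spencer map, a semistable bundle of rank less than $2\sqrt{g+1}$ on the generic fiber is strongly semistable.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an uncountable algebraically closed field of characteristic $p>0$, and let $r \geq 3$. When the number $\rho(g,r,d) = g-(r+1)(g-d+r)$ is nonnegative, exactly one component of the Hilbert scheme of smooth nondegenerate curves of genus $g$ and degree $d$ in $\PP^r$ dominates $M_g$. Its members are the \defi{Brill--Noether curves}, or \defi{BN-curves}. In this paper, we study how the normal bundle $N_C$ of a very general BN-curve behaves under pullback by Frobenius. Here \defi{very general} means outside a countable union of proper closed subsets.

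Write $\mu(E) = \deg(E)/\rk(E)$ for the slope of a vector bundle $E$ on a curve. Recall that $E$ is \defi{semistable} if no subbundle has larger slope, and \defi{stable} if all nonzero proper subbundles have smaller slope. In characteristic zero, these notions are well behaved: tensor products, symmetric powers and finite pullbacks of semistable bundles are semistable. In characteristic $p$ this fails, and every curve of genus at least $2$ carries stable bundles whose Frobenius pullback is unstable \cite{lp08}. One therefore calls $E$ \defi{strongly (semi)stable} if $F^{e*}E$ is (semi)stable for all $e \geq 0$, where $F$ is the Frobenius morphism. It is strong semistability that restores the familiar properties \cite{rr84}. For instance, it is the condition needed to control the bundles $\Sym^j N_C^\vee$ that make up the infinitesimal neighborhoods of $C$.

The ordinary stability of $N_C$ is completely understood for general BN-curves in $\PP^3$, by Coskun--Larson--Vogt \cite{clv22}, and in $\PP^4$, by Coskun--Jovinelly--Larson \cite{cjl26}. In higher dimensions it is known in several ranges \cite{cs23, clv23}; see \cite{clv26} for a survey. Much less is known about strong semistability, which consists of infinitely many conditions. Farkas and Larson established it for the kernel bundle of a very general canonical curve \cite[Theorem 1.4]{fl}. The proofs in \cite{clv22, cjl26} do not directly give it for normal bundles. They specialize to nodal curves on whose components the normal bundle may be unstable, and offset this instability against gluing conditions at the nodes. Under $F^{e*}$, the instability is multiplied by $p^e$, while the number of gluing conditions does not change. Our main theorem settles the question of strong semistability in $\PP^3$ and $\PP^4$.

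\begin{theorem}\label{thm-main}
Let $r \in \{3,4\}$, and let $C \subset \PP^r$ be a very general BN-curve of genus $g \geq 2$ and degree $d$. Then $N_C$ is strongly semistable if and only if
\begin{equation}\label{eq:list}
(r,g,d) \notin \{(3,2,5),\ (3,4,6),\ (4,2,6),\ (4,6,9),\ (4,7,10)\}.
\end{equation}
Suppose that \eqref{eq:list} holds and that $(r,g) \neq (4,2)$. Then $N_C$ is strongly stable if and only if $(r,g,d)$ is neither $(4,3,7)$ nor $(4,5,8)$.
\end{theorem}

\begin{remark}
For $(r,g) = (4,2)$ and $d \geq 7$, the bundle $F^{e*}N_C$ is semistable of rank $3$ and degree $p^e(5d+2)$. Hence $N_C$ is strongly stable if $3 \nmid p(d+1)$. When $3 \mid p(d+1)$, we prove strong semistability but do not decide strong stability.
\end{remark}

\begin{remark}
On curves of genus $0$ and $1$, every semistable bundle is strongly semistable \cite{mr83}, so no new question arises.
\end{remark}

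In higher dimensions, we show that Frobenius creates no new instability once the genus is large enough.

\begin{theorem}\label{thm-Pr}
Let $C \subset \PP^r$ be a very general BN-curve of genus $g \geq 2$, and let $N = \lfloor (r-1)^2/4 \rfloor$.
\begin{enumerate}
\item If $g \geq N$, then the Harder--Narasimhan filtration of $F^{e*}N_C$ is the pullback of that of $N_C$ for all $e$. In particular, $N_C$ is strongly semistable if and only if it is semistable.
\item If $g > N$, then $N_C$ is strongly stable if and only if it is stable.
\end{enumerate}
\end{theorem}

These theorems use only one property of BN-curves, namely that their embedded deformations account for all first-order deformations of the abstract curve.

\begin{definition}
Let $K$ be a finitely generated extension of $k$, and let $C$ be a smooth, projective, geometrically connected curve over $K$. We call $C$ \defi{versal} if its Kodaira--Spencer map
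$$\ks \colon \Der_k(K) \to H^1(C, T_C)$$
is surjective. The \defi{index} of $C$ is the smallest positive degree of a line bundle on $C$.
\end{definition}

For a bundle on a curve over $K$, the terms (semi)stable and strongly (semi)stable always refer to its base change to an algebraic closure $\overline{K}$.

\begin{theorem}\label{thm-versal}
Let $C$ be a versal curve over $K$ of genus $g \geq 2$ and index $\iota \geq 1$, and let $E$ be a vector bundle of rank $n$ on $C$.
\begin{enumerate}
\item\label{part:ss} If $E$ is semistable and $\lfloor n^2/4 \rfloor < g + \iota$, then $E$ is strongly semistable.
\item\label{part:s} If $E$ is stable and $\lfloor n^2/4 \rfloor < g$, then $E$ is strongly stable.
\end{enumerate}
\end{theorem}

There is no restriction on $p$. We show in Section \ref{sec:hypotheses} that some bound on the rank is necessary, and that versality cannot be weakened to generality of moduli. We do not claim that the bounds above are optimal.

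Theorem \ref{thm-versal} is a characteristic $p$ counterpart of results on isomonodromy over $\mathbb{C}$. Heu \cite{heu09} and Biswas--Heu--Hurtubise \cite{bhh16} studied the stability of a flat bundle along its isomonodromic deformation. Landesman--Litt \cite{ll24} proved that it is generically semistable in rank less than $2\sqrt{g+1}$, and Ramirez-Cote \cite{rc26} obtained a version for stability. The count of sections in Section \ref{sec:count} is essentially that of \cite{ll24}. The use of the canonical connection to bound the instability of a Frobenius pullback goes back to Mehta--Ramanathan \cite{mr83}; see \cite{langer10} for related arguments with generic hypersurfaces.

We record three further consequences. The first concerns the ideal sheaf $\II_C$.

\begin{corollary}\label{cor-thick}
Let $C \subset \PP^r$ be as in Theorem \ref{thm-main}, satisfying \eqref{eq:list}, and put $\mu = \frac{(r+1)d+2g-2}{r-1}$. Then $\II_C^j/\II_C^{j+1}$ is semistable for every $j \geq 1$, and
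$$H^0\big(\II_C^j/\II_C^{j+1}(m)\big) = 0 \ \text{ if } md < j\mu, \qquad H^1\big(\II_C^j/\II_C^{j+1}(m)\big) = 0 \ \text{ if } md > j\mu + 2g-2.$$
\end{corollary}

\begin{corollary}\label{cor-canonical}
The normal bundle of a very general canonical curve of genus $7 \leq g \leq 15$ is strongly semistable.
\end{corollary}

\begin{corollary}\label{cor-covers}
Suppose $p > n \geq 2$. Let $Y$ be a very general curve of genus $g \geq 2$, and let $\alpha \colon X \to Y$ be very general in a component of the Hurwitz space of simply branched covers of degree $n$.
\begin{enumerate}
\item If $\alpha$ is primitive (that is, surjective on fundamental groups) and $g > (n-1)^2/4$, then the Tschirnhausen bundle $(\alpha_*\OO_X/\OO_Y)^\vee$ is strongly stable.
\item If $W$ is a very general bundle of rank $s$ on $X$ and $g > n^2s^2/4$, then $\alpha_*W$ is strongly stable.
\end{enumerate}
\end{corollary}

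\subsection{The exceptional cases}\label{sec-exceptions}
In each of the five cases in \eqref{eq:list}, the curve lies on a surface or hypersurface $Z$ of small degree, and $N_{C/Z}$ is the maximal destabilizing subbundle of $N_C$. For $r=3$ this is classical, and for $r = 4$ it is shown in \cite[Section 1.1]{cjl26}. By Theorem \ref{thm-Pr}, the Harder--Narasimhan slopes of $F^{e*}N_C$ are exactly $p^e$ times those in the following table.

\begin{center}
\begin{tabular}{c | l | c}
$(r,g,d)$ & $Z$ & slopes, with multiplicity \\ \hline
$(3,2,5)$ & quadric surface & $12,\ 10$ \\
$(3,4,6)$ & quadric surface & $18,\ 12$ \\
$(4,2,6)$ & cubic scroll & $12,\ 10,\ 10$ \\
$(4,6,9)$ & intersection of two quadrics & $19,\ 18,\ 18$ \\
$(4,7,10)$ & quadric threefold & $21,\ 21,\ 20$
\end{tabular}
\end{center}

In the cases $(4,3,7)$ and $(4,5,8)$, the normal bundle is a direct sum of three line bundles of the same degree \cite[Section 1.1]{cjl26}. It is thus strongly semistable but not stable.

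\subsection*{Overview of the proof}
A Frobenius pullback carries a connection, and on a curve over $K$ this connection also differentiates in the directions of $\Der_k(K)$. Section \ref{sec:prelim} shows that a destabilizing subbundle of $F^*E$ therefore produces a nonzero map $T_C \to H$, to a bundle $H$ of rank at most $n^2/4$, which kills every Kodaira--Spencer class. Section \ref{sec:count} shows that no such map exists when $H$ is semistable of nonpositive degree and small rank.

Two difficulties are special to characteristic $p$, and we deal with them in Section \ref{sec:versal}. First, $H$ is a tensor product, so its semistability is not automatic; we obtain it by induction on the rank. Second, a subbundle of the same slope as $F^*E$ may exist only over an inseparable extension of $K$, over which $C$ need not be versal. We show that only one Kodaira--Spencer direction is lost, and that $H$ then acquires a section which makes up for the loss. Finally, Section \ref{sec:applications} proves the results on normal bundles and covers.

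\section{Preliminaries}\label{sec:prelim}

Throughout Sections \ref{sec:prelim}--\ref{sec:versal}, $K$ is a finitely generated extension of $k$, and $C$ is a smooth, projective, geometrically connected curve of genus $g \geq 2$ over $K$. We write $F$ for the absolute Frobenius morphism. It commutes with all morphisms, so the formation of $F^*E$ commutes with extension of $K$.

\subsection{Semistable Bundles}
We use the following standard results.

\begin{proposition}\label{prop:standard} \leavevmode
\begin{enumerate}
\item\label{std:HN} If $V$ is a vector bundle on $C$, then the Harder--Narasimhan filtration of $V_{\overline{K}}$ is defined over $K$ \cite[Theorem 1.3.7]{hl}.
\item\label{std:tensor} Tensor products of strongly semistable bundles are strongly semistable \cite[Theorem 3.23]{rr84}.
\item\label{std:open} Semistability and stability are open conditions in families of bundles on smooth curves \cite[Proposition 2.3.1]{hl}.
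\end{enumerate}
\end{proposition}

Duals of strongly semistable bundles are strongly semistable, directly from the definition. So are subbundles and quotient bundles of a strongly semistable bundle that have the same slope as it. We also recall that, over any field, the semistable bundles of a fixed slope form an abelian category.

\subsection{The Kodaira--Spencer Map}
Let $\TT = \sHom(\Omega_{C/k}, \OO_C)$ be the sheaf of $k$-linear derivations of $\OO_C$. Since $C$ is smooth over $K$, there is an exact sequence of vector bundles
\begin{equation}\label{eq:ks}
0 \to T_C \to \TT \to \Der_k(K) \otimes_K \OO_C \to 0,
\end{equation}
whose connecting homomorphism is $\ks$. We write $c(C)$ for the dimension of the cokernel of $\ks$, so that $C$ is versal exactly when $c(C) = 0$.

\begin{lemma}\label{lem:extension}
Suppose $C$ is versal, and let $K'/K$ be a finite extension.
\begin{enumerate}
\item If $K'/K$ is separable, then $C_{K'}$ is versal.
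\item If $K' = K(a^{1/p})$ with $a \in K \setminus K^p$, then $c(C_{K'}) \leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Kodaira--Spencer map of $C_{K'}$ is the composition of $\ks \otimes K'$ with the restriction map
$$\Der_k(K') \to \Der_k(K, K') = \Der_k(K) \otimes_K K'.$$
In the first case, the restriction map is bijective. In the second, a derivation $D \colon K \to K'$ extends to $K' = K[x]/(x^p-a)$ if and only if $D(a) = 0$, which is one linear condition.
\end{proof}

\begin{lemma}\label{lem:kills}
Let $H$ be a vector bundle on $C$, let $\Theta \colon \TT \to H$ be a homomorphism, and let $\theta$ be its restriction to $T_C$. Then the map $H^1(\theta) \colon H^1(T_C) \to H^1(H)$ has rank at most $c(C)$.
\end{lemma}

\begin{proof}
The map factors through $H^1(T_C) \to H^1(\TT)$, whose kernel is the image of $\ks$ by \eqref{eq:ks}.
\end{proof}

\subsection{The Canonical Connection}
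Let $E$ be a vector bundle on $C$, and let $V = F^*E = \OO_C \otimes_{F, \OO_C} E$. Because $p$th powers have zero differential, the rule $f \otimes e \mapsto (1 \otimes e) \otimes df$ defines a connection
$$\nabla \colon V \to V \otimes \Omega_{C/k}.$$
Note that the differentials are taken over $k$, and not over $K$. If $A \subset V$ is a subbundle defined over $K$, then the Leibniz rule shows that the composition $A \to V \otimes \Omega_{C/k} \to (V/A) \otimes \Omega_{C/k}$ is $\OO_C$-linear. We regard it as a homomorphism
$$\Theta_A \colon \TT \to \sHom(A, V/A),$$
and write $\theta_A$ for its restriction to $T_C$.

\begin{lemma}\label{lem:cartier}
Let $A \subset V = F^*E$ be a nonzero proper subbundle defined over $K$. Suppose either that $E$ is semistable and $\mu(A) > \mu(V)$, or that $E$ is stable and $\mu(A) \geq \mu(V)$. Then $\theta_A \neq 0$.
\end{lemma}

\begin{proof}
Let $C^{(p)}$ and $E^{(p)}$ be the base changes of $C$ and $E$ along the Frobenius of $K$, and let $\phi \colon C \to C^{(p)}$ be the relative Frobenius. Then $V = \phi^*E^{(p)}$, and $\nabla$ induces the canonical connection $V \to V \otimes \Omega_{C/K}$ of this pullback. If $\theta_A = 0$, then this connection preserves $A$. By Cartier descent \cite[Theorem 5.1]{katz}, we have $A = \phi^*A'$ for a subbundle $A' \subset E^{(p)}$, and
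$$\mu(A') - \mu(E^{(p)}) = \frac{\mu(A) - \mu(V)}{p}.$$
This is impossible, because $E^{(p)}$ is obtained from $E$ by extending the ground field and is therefore (semi)stable if $E$ is.
\end{proof}

\section{Maps from the Tangent Bundle}\label{sec:count}

In this section, we bound from below the rank of the map on $H^1$ induced by a nonzero homomorphism $T_C \to H$. The argument follows \cite{ll24}. We give it in full, since we need it in characteristic $p$ and must keep track of $h^0(H)$. All dimensions may be computed over $\overline{K}$, so we assume here that the ground field is algebraically closed.

\begin{lemma}\label{lem:sections}
Let $U$ be a vector bundle on $C$, all of whose subbundles have slope at most $\nu$. Then
$$h^0(U) \leq \rk(U) \cdot \max(g,\ \nu - g + 1).$$
\end{lemma}

\begin{proof}
Using the Harder--Narasimhan filtration, we may assume that $U$ is semistable of slope $\mu \leq \nu$. Let $x \in C$ be a point, and let $t \geq 0$ be the smallest integer with $\mu + t > 2g-2$. By Serre duality and semistability, $H^1(U(tx)) = 0$. Hence
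$$h^0(U) \leq h^0(U(tx)) = \rk(U) \cdot (\mu + t - g + 1).$$
If $t = 0$, the last factor is at most $\nu - g + 1$. If $t > 0$, then $\mu + t \leq 2g-1$, and it is at most $g$.
\end{proof}

\begin{proposition}\label{prop:count}
Let $H$ be a semistable bundle of rank $N$ and degree $-m \leq 0$, and let $\theta \colon T_C \to H$ be nonzero. Then
$$\rk H^1(\theta) \geq \min\big(g,\ g - N + m + h^0(H)\big).$$
\end{proposition}

\begin{proof}
By Serre duality, $H^1(\theta)$ is dual to the map on global sections induced by $H^\vee \otimes \omega_C \to \omega_C^{\otimes 2}$. Let $U$ be the kernel of this map of sheaves. It has rank $N-1$, and Riemann--Roch gives
\begin{equation}\label{eq:rank}
\rk H^1(\theta) = h^1(H) - h^0(U) = N(g-1) + m + h^0(H) - h^0(U).
\end{equation}
Since $H^\vee \otimes \omega_C$ is semistable, Lemma \ref{lem:sections} applies to $U$ with $\nu = 2g-2+m/N$.

If $m \leq N$, we obtain $h^0(U) \leq (N-1)g$, so \eqref{eq:rank} is at least $g - N + m + h^0(H)$. If $m > N$, we obtain $h^0(U) \leq (N-1)(g-1+m/N)$, so \eqref{eq:rank} is at least $g - 1 + m/N > g$.
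\end{proof}

\section{Bundles on Versal Curves}\label{sec:versal}

In this section we prove Theorem \ref{thm-versal}. Since $F^*E$ is again a bundle of rank $n$ defined over $K$, it suffices in each part to treat a single Frobenius pullback.

\subsection{Semistability}

\begin{proof}[Proof of Theorem \ref{thm-versal}\eqref{part:ss}]
We argue by induction on $n$, the case $n = 1$ being trivial. Suppose that $E$ is semistable but $V = F^*E$ is not. Let
$$0 = V_0 \subset V_1 \subset \cdots \subset V_\ell = V$$
be the Harder--Narasimhan filtration, which is defined over $K$ by Proposition \ref{prop:standard}\eqref{std:HN}. By Lemma \ref{lem:cartier}, the map $\Theta_{V_1}$ is nonzero. Let $j \geq 2$ be the smallest index such that its image lies in $\sHom(V_1, V_j/V_1)$. Then $\Theta_{V_1}$ induces a nonzero map
$$\Theta \colon \TT \to H := \sHom(V_1, V_j/V_{j-1}).$$

The bundles $V_1$ and $V_j/V_{j-1}$ are semistable, defined over $K$, and of rank less than $n$. By induction, they are strongly semistable. Thus $H$ is semistable by Proposition \ref{prop:standard}\eqref{std:tensor}. Its rank $N$ is a product of two positive integers with sum at most $n$, so $N \leq \lfloor n^2/4 \rfloor$. Its degree $-m$ is negative, and $m \geq \iota$ because $\det H$ is a line bundle on $C$.

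The restriction $\theta$ of $\Theta$ to $T_C$ is nonzero. Indeed, otherwise $\Theta$ would factor through a trivial bundle by \eqref{eq:ks}, whereas $H^0(H) = 0$. Proposition \ref{prop:count} now gives
$$\rk H^1(\theta) \geq \min\big(g,\ g - \lfloor n^2/4 \rfloor + \iota\big) > 0.$$
Since $c(C) = 0$, this contradicts Lemma \ref{lem:kills}.
\end{proof}

\subsection{Stability}
Unlike the Harder--Narasimhan filtration, a Jordan--H\"older filtration need not be defined over a separable extension. The following lemma isolates what we need in that case.

\begin{lemma}\label{lem:JH}
Let $V$ be a semistable bundle on $C$ which is not stable. After replacing $K$ by a finite separable extension, one of the following holds.
\begin{enumerate}
\item\label{JH:sep} The bundle $V$ has a nonzero proper subbundle $A$ of slope $\mu(V)$ defined over $K$.
\item\label{JH:insep} For some $a \in K \setminus K^p$, it has such a subbundle $A$ defined over $K' = K(a^{1/p})$, and
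$$\Hom(A, V_{K'}/A) \neq 0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be a separable closure of $K$, and suppose that \eqref{JH:sep} fails over every finite separable extension. Then $V_L$ is a simple object of the category of semistable bundles of slope $\mu(V)$ on $C_L$. In particular, $\End(V_L)$ is a finite-dimensional division algebra over $L$.

We claim that $\End(V_L) \neq L$. Since $V$ is not stable, it has a nonzero proper subbundle $A_0$ of slope $\mu(V)$ over some finite extension $L'/L$. Let $q \colon C_{L'} \to C_L$ be the projection. Then $q_*A_0$ is a subsheaf of $q_*q^*V_L \cong V_L^{\oplus [L':L]}$ of the same slope. As $V_L$ is simple, $q_*A_0$ is a direct sum of copies of $V_L$. The surjection $q^*q_*A_0 \to A_0$ therefore yields a nonzero map $V_{L'} \to A_0$. Its composition with the inclusion $A_0 \subset V_{L'}$ is not a scalar. Since $\End(V_{L'}) = \End(V_L) \otimes_L L'$, the claim follows.

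Any element of $\End(V_L) \setminus L$ generates a purely inseparable field extension of $L$. Taking a suitable power, we find $\alpha \in \End(V_L) \setminus L$ with $\alpha^p = a \in L \setminus L^p$. After a finite separable extension, $\alpha$ and $a$ are defined over $K$. Let $K' = K(a^{1/p})$, and let $\beta = \alpha - a^{1/p} \in \End(V_{K'})$. Now $V$ is a sheaf of vector spaces over the field $K[\alpha]$. Hence the sections of $V_{K'}$ over the preimage of any affine open subset of $C$ form a free module over
$$K[\alpha] \otimes_K K' = K'[\beta]/(\beta^p).$$
It follows that $A = \ker \beta$ is nonzero and proper, and that $\beta$ induces an isomorphism $\ker(\beta^2)/A \cong A$. The inverse of this isomorphism is a nonzero map $A \to V_{K'}/A$. Finally, $A$ is a subbundle of slope $\mu(V)$, being the kernel of an endomorphism of a semistable bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-versal}\eqref{part:s}]
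By part \eqref{part:ss}, the bundle $V = F^*E$ is strongly semistable. Suppose that it is not stable, and let $A$ be as in Lemma \ref{lem:JH}. The separable extension made in that lemma preserves versality by Lemma \ref{lem:extension}. We work over $K$ in case \eqref{JH:sep} and over $K'$ in case \eqref{JH:insep}. In the latter case $V_{K'} = F^*(E_{K'})$, so the constructions of Section \ref{sec:prelim} still apply.

The bundles $A$ and $V/A$ have the same slope as $V$, and hence are strongly semistable. Thus $H = \sHom(A, V/A)$ is semistable of degree $0$ and rank $N \leq \lfloor n^2/4 \rfloor \leq g-1$. Since $E$ is stable, $\theta_A \neq 0$ by Lemma \ref{lem:cartier}. Proposition \ref{prop:count} gives
\begin{equation}\label{eq:final}
\rk H^1(\theta_A) \geq \min\big(g,\ 1 + h^0(H)\big).
\end{equation}

In case \eqref{JH:sep}, the right side of \eqref{eq:final} is positive, while the left side is zero by Lemma \ref{lem:kills}. In case \eqref{JH:insep}, the right side is at least $2$ because $h^0(H) \geq 1$, while the left side is at most $1$ by Lemmas \ref{lem:extension} and \ref{lem:kills}. Both cases are impossible.
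\end{proof}

\begin{corollary}\label{cor:HN}
Let $C$ be versal of index $\iota$, and let $E$ be any bundle on $C$ of rank $n$ with $\lfloor n^2/4 \rfloor < g+\iota$. Then for all $e$, the Harder--Narasimhan filtration of $F^{e*}E$ is the pullback of that of $E$.
\end{corollary}

\begin{proof}
The graded pieces of the filtration of $E$ are defined over $K$, and are therefore strongly semistable by Theorem \ref{thm-versal}\eqref{part:ss}. Their pullbacks are thus semistable with strictly decreasing slopes.
\end{proof}

\subsection{The Role of the Hypotheses}\label{sec:hypotheses}
Let $g \geq 3$, let $K$ be the function field of $M_g$, and let $C$ be the generic curve, which is versal. With $\phi \colon C \to C^{(p)}$ as above, the bundle $G = \phi_*\OO_C$ has rank $p$ and is semistable \cite{mp07}. It is not strongly semistable, since $\phi^*G$ has positive degree and surjects onto $\OO_C$.

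The curve $C^{(p)}$ still has general moduli, but its Kodaira--Spencer map is zero. Taking $p = 2$, we see that Theorem \ref{thm-versal} fails already in rank $2$ if versality is replaced by generality of moduli.

Next consider the bundle $E = F_*\OO_C$ on the versal curve $C$ itself. It is the pushforward of $G$ under the projection $C^{(p)} \to C$, which is the base change of a purely inseparable field extension of degree $p^{3g-3}$. Over $\overline{K}$, the bundle $E$ is therefore an iterated extension of copies of $G$. It is semistable of rank $p^{3g-2}$, but not strongly semistable. So some bound on the rank is necessary.

\section{Proof of Theorem \ref{thm-main}}\label{sec:applications}

We first translate Theorem \ref{thm-versal} into a statement about families over $k$.

\begin{lemma}\label{lem:family}
Let $\mathcal{C} \to S$ be a smooth projective family of connected curves over a smooth irreducible variety, and let $\mathcal{E}$ be a vector bundle on $\mathcal{C}$.
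\begin{enumerate}
\item If the Kodaira--Spencer map $T_sS \to H^1(T_{\mathcal{C}_s})$ is surjective for some $s \in S(k)$, then the generic fiber is versal.
\item The restriction of $\mathcal{E}$ to the generic fiber is strongly (semi)stable if and only if its restriction to a very general fiber is.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from Nakayama's lemma, since the formation of $H^1$ commutes with base change on curves. For the second, apply Proposition \ref{prop:standard}\eqref{std:open} to each of the countably many bundles $F^{e*}\mathcal{E}$.
\end{proof}

\begin{lemma}\label{lem:BN}
The Hilbert scheme is smooth at a general BN-curve $C \subset \PP^r$, and the Kodaira--Spencer map of the universal family is surjective there.
\end{lemma}

\begin{proof}
By the Euler sequence and Serre duality, $H^1(T_{\PP^r}|_C)$ is dual to the kernel of the multiplication map
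$$H^0(\OO_{\PP^r}(1)) \otimes H^0(\omega_C(-1)) \to H^0(\omega_C).$$
The curve $C$ is nondegenerate and has general moduli, so this map is injective by the Gieseker--Petri theorem, which holds in every characteristic \cite{jp14}. The sequence
$$0 \to T_C \to T_{\PP^r}|_C \to N_C \to 0$$
then shows that $H^1(N_C) = 0$, so that the Hilbert scheme is smooth at $C$. It also shows that the connecting map $H^0(N_C) \to H^1(T_C)$, which is the Kodaira--Spencer map, is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Pr}]
By Lemmas \ref{lem:family} and \ref{lem:BN}, the generic BN-curve is versal. Its normal bundle is defined over the function field of the Hilbert scheme component and has rank $r-1$. Corollary \ref{cor:HN} and Theorem \ref{thm-versal}\eqref{part:s} prove both statements for this curve. Its Harder--Narasimhan filtration spreads out over a dense open subset of the component. Applying Lemma \ref{lem:family} to the normal bundle and to the graded pieces gives the statements for a very general BN-curve.
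\end{proof}

We use the following two classifications, both valid in arbitrary characteristic. The first is due to Coskun--Larson--Vogt, and the second to Coskun--Jovinelly--Larson.

\begin{theorem}[{\cite{clv22} and \cite[Theorem 1.1]{cjl26}}]\label{thm:ordinary}
Let $C \subset \PP^r$ be a general BN-curve of genus $g \geq 2$ and degree $d$.
\begin{enumerate}
\item For $r = 3$, the bundle $N_C$ is unstable if $(g,d) \in \{(2,5),(4,6)\}$, and stable otherwise.
\item For $r = 4$, the bundle $N_C$ is unstable if $(g,d) \in \{(2,6),(6,9),(7,10)\}$, strictly semistable if $(g,d) \in \{(3,7),(5,8)\}$, and stable otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The number $N = \lfloor (r-1)^2/4 \rfloor$ equals $1$ for $r = 3$ and $2$ for $r = 4$. Thus $g \geq N$ in all cases, and $g > N$ unless $(r,g) = (4,2)$. The result follows from Theorems \ref{thm-Pr} and \ref{thm:ordinary}.
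\end{proof}

\noindent
We finish with the three corollaries.

\begin{proof}[Proof of Corollary \ref{cor-thick}]
The bundle $\II_C^j/\II_C^{j+1} = \Sym^j N_C^\vee$ is a quotient of $(N_C^\vee)^{\otimes j}$, and both have slope $-j\mu$. It is therefore semistable by Theorem \ref{thm-main} and Proposition \ref{prop:standard}\eqref{std:tensor}. A semistable bundle has no $H^0$ if its slope is negative, and no $H^1$ if its slope exceeds $2g-2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-canonical}]
The generic curve over the function field of $M_g$ is versal. Its Picard group is generated by the canonical bundle in every characteristic \cite{schroer}, so its index is $2g-2$. The normal bundle of its canonical embedding is defined over the same field and has rank $g-2$. It is semistable for $g \geq 7$ by \cite[Theorem 1.1]{clv23}. Since $\lfloor (g-2)^2/4 \rfloor < 3g-2$ for $7 \leq g \leq 15$, we conclude by Theorem \ref{thm-versal}\eqref{part:ss} and Lemma \ref{lem:family}.
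\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-covers}]
For $p > n$ and any curve $Y$ of genus at least $2$, the Tschirnhausen bundle of a general primitive cover of degree $n$ is stable \cite{clvT}. So is the direct image of a general bundle under a general cover in any component of the Hurwitz space \cite{clvB}.

The covers in question are tame, so every deformation of $Y$ together with the branch points lifts to a deformation of $\alpha$ \cite{gm71}. Deformations of a vector bundle on a curve are unobstructed as well. The stacks parameterizing the covers $\alpha \colon X \to Y$, and the pairs $(\alpha, W)$, are therefore smooth over the moduli stack of genus $g$ curves. On a smooth chart of either stack, the family of target curves has surjective Kodaira--Spencer map. The two bundles have ranks $n-1$ and $ns$, and we conclude by Theorem \ref{thm-versal}\eqref{part:s} and Lemma \ref{lem:family}.
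\end{proof}

\end{document}
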